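\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\uno}{\mathbf 1}
\newcommand{\red}{/\!\!/}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
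\newcommand{\cf}{\operatorname{cf}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\operatorname{Vect}}
\newcommand{\svect}{\operatorname{sVect}}

\begin{document}

\title{A Jordan-H\"older theorem for finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a Jordan-H\"older theorem for all finite braided tensor categories over an algebraically closed field of any characteristic. The factors are simple finite group schemes and quasisimple braided categories. Through the Drinfeld center, every finite tensor category acquires Morita invariant composition factors. Natale's theorem on weakly group-theoretical fusion categories is a special case.
\end{abstract}

\maketitle

\section{Introduction}

Composition series of weakly group-theoretical fusion categories were defined by Natale \cite{N1}, in characteristic zero. Such a series leads from the Drinfeld center $\Z(\C)$ to $\vect$ by repeating one operation: choose a Tannakian subcategory $\Rep G$ with $G$ simple, and de-equivariantize its centralizer. Natale proved that the list of groups does not depend on the choices. A series of this kind exists only when $\C$ is weakly group-theoretical. Series built from exact sequences of tensor categories exist in general, but for them the Jordan-H\"older theorem is false \cite{N2}.

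Let $k$ be an algebraically closed field of arbitrary characteristic. In this paper we prove a Jordan-H\"older theorem for \emph{every} finite braided tensor category over $k$, and hence, through the center, for every finite tensor category. No semisimplicity, integrality or non-degeneracy is assumed.

\medbreak We work with pairs $(\B,\V)$, where $\B$ is a finite braided tensor category and $\V$ is an incompressible subcategory of its M\"uger center. In characteristic zero this means that $\V$ is $\vect$ or $\svect$. Choose a subcategory $\D$ minimal among those strictly containing $\V$, pass to its centralizer $\D'$, and de-equivariantize $\D\cap\D'$ as far as possible. The result is a smaller pair. A \emph{composition series} of $\B$ starts from $(\B,\vect)$ and repeats this step until the two members of the pair coincide. Such a series always exists.

Each step yields a simple braided Hopf algebra, its \emph{factor}. It is either the function algebra of a simple finite group scheme in an incompressible category, or it encodes a \emph{quasisimple} braided category (Proposition \ref{factors}). When $\D$ is symmetric but not contained in the M\"uger center, the step has two factors, which are equal or Cartier dual. The dimensions of the factors then multiply to $\FPdim\B$.

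\medbreak The main result is Theorem \ref{main}: \emph{all composition series of a finite braided tensor category have the same factors, with the same multiplicities.} For $\B=\Z(\C)$ the factors are Morita invariants of $\C$. If $\C$ is weakly group-theoretical, they are Natale's groups, each taken twice, so the theorem contains that of \cite{N1}.

\medbreak Besides \cite{N1}, the closest earlier results known to us concern braided fusion categories in characteristic zero. The core \cite[Theorem 5.9]{DGNO} and the mantle \cite{GN} are invariants obtained by a single de-equivariantization. Prime factorization is unique for non-degenerate categories without nontrivial invertible objects \cite{Mu}, \cite[Proposition 2.2]{DMNO}, and there is a counterpart for slightly degenerate categories without Tannakian subcategories \cite{DNO}. Our induction follows the pattern of \cite{N1}: it compares two minimal subcategories according to whether they centralize each other. In place of crossed gradings we use quotients of the coend Hopf algebra, and we let the base $\V$ grow along the series. The main outside inputs are Shimizu's dimension formulas \cite{Sh} and the exactness of simple algebras, due to Coulembier, Stroi\'nski and Zorman \cite{CSZ}.

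\medbreak Section \ref{applications} gives consequences. We lift the dimension formula for centralizers to an identity between composition factors, and we show that series with Tannakian steps only have a unique last term. In characteristic zero, a fusion category turns out to be weakly group-theoretical exactly when all its factors are groups. Finally, one might hope for a theorem whose factors are Morita classes of irreducible fusion categories. Proposition \ref{nogo} shows that this is impossible: even the number of such factors is not an invariant.

\section{Preliminaries}

All tensor categories are finite, and tensor functors are exact and $k$-linear. Our general reference is \cite{EGNO}.

\subsection{Subcategories and centralizers}
A \emph{subcategory} is a full replete subcategory containing $\uno$ and closed under subquotients, finite direct sums, tensor products and duals. For a tensor functor $F:\C\to\D$, let $F(\C)$ be the subcategory generated by the objects $F(X)$. We call $F$ \emph{dominant} if $F(\C)=\D$, and an \emph{embedding} if it is an equivalence onto $F(\C)$.

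By \cite[Sections 6.2, 6.3]{EGNO}, a proper subcategory has smaller Frobenius-Perron dimension, and $\FPdim F(\C)\le\FPdim\C$, with equality only for embeddings. If $F$ is dominant with right adjoint $I$, then
\begin{equation}\label{adj}\FPdim I(\uno)=\FPdim\C/\FPdim\D.\end{equation}

Let $\B$ be a braided tensor category with braiding $c$. If $H$ is a Hopf algebra in $\B$, its right comodules form a tensor category $\B^H$. Applying \eqref{adj} to the forgetful functor gives
\begin{equation}\label{comod}\FPdim\B^H=\FPdim\B\,\FPdim H.\end{equation}

We write $\D'$ for the M\"uger centralizer of a subcategory $\D$, so that $\B'$ is the M\"uger center. For $\A\subseteq\D$ put $[\D:\A]=\FPdim\D/\FPdim\A$. Shimizu \cite[Section 4]{Sh} proved that all subcategories $\D,\K$ of $\B$ satisfy
\begin{gather}
\label{join}[\D\vee\K:\K]=[\D:\D\cap\K],\\
\label{cent}[\B:\D']=[\D:\D\cap\B'],\qquad \D''=\D\vee\B'.
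\end{gather}
In particular,
\begin{equation}\label{split}\D\cap\D'\subseteq\B'\quad\Longrightarrow\quad\B=\D\vee\D'.\end{equation}
By \eqref{join} the lattice of subcategories is modular: if $\A\subseteq\K$, the two sides of the inclusion $\A\vee(\D\cap\K)\subseteq(\A\vee\D)\cap\K$ have equal dimension. See also \cite[Corollary 3.3]{SY2}.

For any tensor category $\C$, the center $\Z(\C)$ has dimension $(\FPdim\C)^2$ and trivial M\"uger center \cite{EGNO}, \cite[Theorem 1.1]{Sh}.

\subsection{De-equivariantization and incompressible categories}
An algebra is \emph{simple} if it has exactly two ideals. Let $A$ be a simple commutative algebra in $\B'$. Simple algebras are exact \cite[Theorem 7.1]{CSZ}. Hence the category $\B_A$ of $A$-modules is a braided tensor category; see \cite[Lemma 2.3]{SY1}. The functor $F_A=-\otimes A:\B\to\B_A$ is a dominant braided tensor functor. If $\K$ is a subcategory containing $A$, then
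\begin{equation}\label{deeq}\K_A=F_A(\K),\quad \FPdim\K_A=\frac{\FPdim\K}{\FPdim A},\quad(\K_A)'=(\K')_A.\end{equation}
The last equality holds because $M\otimes_AF_A(X)\cong M\otimes X$ compatibly with double braidings. We write $\K'_A$ for $(\K')_A$.

A symmetric tensor category is \emph{incompressible} if every symmetric tensor functor out of it is an embedding \cite{CEO}. Dominant symmetric tensor functors are exactly the functors $F_A$, so this is equivalent to $\uno$ being the only simple commutative algebra \cite{CSZ}. Thus subcategories of incompressible categories are incompressible.

In characteristic zero the incompressible categories are $\vect$ and $\svect$ \cite{De}. In characteristic $p$ they include the categories $\mathrm{Ver}_{p^n}$ of \cite{BEO}. According to the recent preprint \cite{OAI}, every one embeds in some $\mathrm{Ver}_{p^n}$; we shall not use this.

The next lemma is essentially contained in the last section of \cite{CSZ}.

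\begin{lemma}\label{maxalg}
A symmetric tensor category $\E$ has a simple commutative algebra $A(\E)$ into which all simple commutative algebras of $\E$ embed. Up to isomorphism, it is the only simple commutative algebra $A$ such that $\E_A$ is incompressible.
\end{lemma}

\begin{proof}
By \eqref{deeq}, simple commutative algebras have length at most $\FPdim\E$. Let $A(\E)$ be one of maximal length. If $B$ is another, both embed in a simple quotient of $A(\E)\otimes B$, and this quotient is isomorphic to $A(\E)$ by maximality. For the second claim, note that a simple commutative algebra in $\E_A$ is the same as a simple commutative algebra in $\E$ with a morphism from $A$.
\end{proof}

If $\E=\Rep G$ for a finite group scheme $G$ over $k$, then $A=A(\E)$ is the regular algebra $\mathcal O(G)$ and $\E_A=\vect$. In this case $\B_A$ is the usual de-equivariantization $\B_G$.

\subsection{The Hopf algebra of an inclusion}
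Let $\D$ be a braided tensor category. We recall a construction of Majid and Lyubashenko \cite{Ma,Ly}, with the conventions of \cite[Section 3]{Sh}. The coend $L_\D=\int^{X\in\D}X^*\otimes X$ is a Hopf algebra in $\D$. Its structure morphism $i_X:X^*\otimes X\to L_\D$ is an epimorphism when $X$ is a projective generator. The natural coactions
$$\delta_X=(\id\otimes i_X)(\coev_X\otimes\id):X\to X\otimes L_\D$$
are compatible with tensor products. There is a Hopf pairing $\omega$ on $L_\D$ given by
\begin{equation}\label{omega}\omega(i_X\otimes i_Y)=(\ev_X\otimes\ev_Y)(\id\otimes c_{Y^*,X}c_{X,Y^*}\otimes\id).\end{equation}

If $H$ is a quotient Hopf algebra of $L_\D$, we keep the notation $i_X,\delta_X$ for the induced morphisms. Let $\D(H)$ be the subcategory of objects on which $H$ coacts trivially, that is, for which $i_X$ is $\ev_X$ followed by the unit of $H$.

For a subcategory $\A\subseteq\D$, let $H(\D/\A)$ be the quotient of $L_\D$ by the ideal generated by the image of the augmentation ideal of $L_\A$. It is the largest quotient Hopf algebra $H$ with $\A\subseteq\D(H)$.

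The following proposition is a variant of known correspondences between subcategories and subalgebras \cite[Theorem 4.10]{DMNO}, \cite{Mo}, \cite{SY2}. We prove it in the form we need, by a dimension count like those of \cite{Sh}.

\begin{proposition}\label{hopf}
\emph{(i)} The map $\A\mapsto H(\D/\A)$ is an order reversing bijection from subcategories of $\D$ to quotient Hopf algebras of $L_\D$, with inverse $H\mapsto\D(H)$. Moreover $\FPdim H(\D/\A)=[\D:\A]$.

\emph{(ii)} If $\D,\K$ are subcategories of a braided tensor category, then $\omega$ induces a non-degenerate Hopf pairing between $H(\D/\D\cap\K')$ and $H(\K/\K\cap\D')$.
\end{proposition}

\begin{proof}
Let $H$ be a quotient Hopf algebra of $L_\D$ and put $\A=\D(H)$. Write $X_0$ for the object $X$ with trivial coaction, and $X$ for the comodule $(X,\delta_X)$. The braiding $Y\otimes X_0\to X_0\otimes Y$ is colinear, so there is a tensor functor
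$$T:\D\boxtimes\D\to\D^H,\qquad X\boxtimes Y\mapsto X_0\otimes Y.$$
It is dominant: a comodule $M$ embeds in $M_0\otimes H$, and $H$ is a quotient of $P_0^*\otimes P$ for a projective generator $P$.

Let $I$ be the right adjoint of $T$, and choose an epimorphism $e:X^*\boxtimes Y\to I(\uno)$. It corresponds to $\ev_X(\id\otimes f)$ for a colinear morphism $f:Y\to X_0$. The image $Z$ of $f$ lies in $\A$, since its coaction is both $\delta_Z$ and trivial. By naturality of the adjunction, $e$ factors through $Z^*\boxtimes Z$. Hence $I(\uno)\in\A\boxtimes\A$.

On $\A\boxtimes\A$ the functor $T$ is the tensor product $\A\boxtimes\A\to\A$. So $I(\uno)$ is also the value at $\uno$ of the right adjoint of this dominant functor, and $\FPdim I(\uno)=\FPdim\A$. Now \eqref{adj} for $T$ and \eqref{comod} give $\FPdim H=[\D:\A]$.

The Hopf algebra $\hat H=H(\D/\A)$ maps onto $H$, so $\A\subseteq\D(\hat H)\subseteq\D(H)=\A$. By the formula just proved, $\hat H$ and $H$ have equal dimension. Thus
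\begin{equation}\label{rec}H=H(\D/\D(H)).\end{equation}

For (ii), restrict $\omega$ to $L_\D\otimes L_\K$. Its two radicals are Hopf ideals, and the quotients $H_1,H_2$ are non-degenerately paired. An object $X$ lies in $\D(H_1)$ if and only if $\omega(i_X\otimes i_Y)=\ev_X\otimes\ev_Y$ for all $Y\in\K$. By \eqref{omega}, $\D(H_1)=\D\cap\K'$. Likewise $\K(H_2)=\K\cap\D'$, and (ii) follows from \eqref{rec}.

It remains to see that every $\A\subseteq\D$ has the form $\D(H)$. Embed $\D$ in $\Z(\D)$ and let $\K$ be the centralizer of $\A$ there. Then $\D(H_1)=\D\cap\A''=\A$ by \eqref{cent}.
\end{proof}

\begin{lemma}\label{funct}
Let $F:\D\to\tilde\D$ be a braided tensor functor. Let $\A\subseteq\D$ and $\tilde\A\subseteq\tilde\D$ be subcategories such that
\begin{equation}\label{bc}F(\A)\subseteq\tilde\A,\qquad\tilde\D=F(\D)\vee\tilde\A,\qquad[\tilde\D:\tilde\A]=[\D:\A].\end{equation}
Then $F(H(\D/\A))\cong H(\tilde\D/\tilde\A)$ as Hopf algebras. In particular, subcategories $\D,\K$ of a braided tensor category satisfy
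\begin{equation}\label{second}H(\D/\D\cap\K)\cong H(\D\vee\K/\K).\end{equation}
\end{lemma}

\begin{proof}
The coend is a finite colimit, so $F$ preserves it. The morphisms $i_{F(X)}$ therefore induce a Hopf algebra morphism $F(H(\D/\A))\to H(\tilde\D/\tilde\A)$. Let $K$ be its image. The objects $Y$ such that $\delta_Y$ factors through $Y\otimes K$ form a subcategory containing $F(\D)$ and $\tilde\A$. This subcategory is $\tilde\D$, so the morphism is an epimorphism. Its source and target have equal dimension, so it is an isomorphism. For \eqref{second}, apply this to the inclusion and use \eqref{join}.
\end{proof}

\begin{lemma}\label{comm}
If a quotient Hopf algebra $H$ of $L_\D$ centralizes $\D$, then $H$ is commutative.
\end{lemma}

\begin{proof}
Put $\delta_{X,Y}=(\id\otimes c_{H,Y}\otimes\id)(\delta_X\otimes\delta_Y)$. A morphism $f$ out of $H\otimes H$ is determined by the composites $(\id\otimes f)\delta_{X,Y}$. Since $H$ centralizes $X$,
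\begin{equation}\label{swap}\delta_{Y,X}\,c_{X,Y}=(c_{X,Y}\otimes c_{H,H})\,\delta_{X,Y}.\end{equation}
If $m$ is the multiplication, then $\delta_{X\otimes Y}=(\id\otimes m)\delta_{X,Y}$. Naturality of $\delta$ with respect to $c_{X,Y}$ now gives $mc_{H,H}=m$.
\end{proof}

\section{Composition series}

\subsection{Reductions}
A \emph{pair} $\bB=(\B,\V)$ consists of a braided tensor category $\B$ and an incompressible subcategory $\V\subseteq\B'$. Its \emph{index} is $[\B:\V]$. For a subcategory $\J\supseteq\V$, the \emph{reduction} of $\bB$ by $\J$ is
$$\bB\red\J=\bigl(\J'_A,\ (\J\cap\J')_A\bigr),\qquad A=A(\J\cap\J').$$
This is again a pair, by Lemma \ref{maxalg}.

An \emph{atom} of $\bB$ is a subcategory $\D$ minimal among those strictly containing $\V$. Either $\D$ is symmetric, or $\D\cap\D'=\V$. In the second case we call $\D$ \emph{non-degenerate}, and $\bB\red\D=(\D',\V)$. An atom is \emph{central} if it lies in $\B'$. The \emph{factor} of an atom $\D$ is the Hopf algebra
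$$H_\D=F_A(H(\D/\V))\in\D_A,\qquad A=A(\D\cap\D').$$
It depends only on $(\D,\V)$. Its dimension is $[\D:\V]$, which is at least $2$ because its augmentation ideal is nonzero.

Two Hopf algebras, possibly in different braided categories, will be identified if some braided equivalence between the subcategories they generate carries one to a Hopf algebra isomorphic to the other. Since $F_A$ is an embedding on $\V$, we have
\begin{equation}\label{inV}H(\D/\V)\in\V\quad\Longrightarrow\quad H_\D=H(\D/\V).\end{equation}

A \emph{finite group scheme} $G$ in an incompressible category is given by a commutative Hopf algebra $H=\mathcal O(G)$ in it. If such an $H$ is also cocommutative, let $H^\vee=H^*$ be its Cartier dual. For every other Hopf algebra put $H^\vee=H$. We write lists of Hopf algebras as formal sums, and extend $\vee$ additively. The \emph{contribution} of an atom is
$$\mu(\D)=\begin{cases}H_\D+H_\D^\vee&\text{if $\D$ is symmetric and not central,}\\ H_\D&\text{otherwise.}\end{cases}$$

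\begin{definition}
A \emph{composition series} of $\bB$ is a sequence of pairs $\bB_0,\dots,\bB_n=\bB$, together with atoms $\D_i$ of $\bB_i$ for $1\le i\le n$, such that $\bB_{i-1}\cong\bB_i\red\D_i$ and $\bB_0$ has index $1$. Its \emph{factors} are the terms of $\sum_i\mu(\D_i)$. A composition series of $\B$ is one of $(\B,\vect)$.
\end{definition}

By \eqref{cent} and \eqref{deeq}, reduction by an atom $\D$ divides the index by $[\D:\D\cap\B']\,[\D\cap\D':\V]$. This is the product of the dimensions of the terms of $\mu(\D)$, and it is at least $2$. So every sequence of reductions by atoms extends to a composition series, and the factors $H_1,\dots,H_r$ of any composition series satisfy
\begin{equation}\label{product}[\B:\V]=\FPdim H_1\cdots\FPdim H_r.\end{equation}

\begin{example}\label{natale}
Let $\operatorname{char}k=0$. If $G$ is a finite simple group, a Tannakian subcategory $\E\cong\Rep G$ of $\Z(\C)$ is a symmetric atom which is not central. Its factor is $k^G$, and the reduction is $(\E'_G,\vect)$. Hence a composition series in the sense of \cite{N1}, with groups $G_1,\dots,G_n$, gives a composition series of $\Z(\C)$ with factors $2\sum_ik^{G_i}$.

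There are other series even in this setting. The center of $\Rep\mathbb Z_3$ has a series with one symmetric step and another with two non-degenerate steps. So one must count factors rather than steps.
\end{example}

\subsection{Base change}
A \emph{base change} $(\B,\V)\to(\tilde\B,\tilde\V)$ between pairs is a braided tensor functor $F:\B\to\tilde\B$ such that
$$F(\V)\subseteq\tilde\V,\qquad\tilde\B=F(\B)\vee\tilde\V,\qquad[\tilde\B:\tilde\V]=[\B:\V].$$

\begin{lemma}\label{base}
Let $F:\bB\to\tilde\bB$ be a base change.

\emph{(i)} $F$ is an embedding. The map $\K\mapsto\tilde\K=F(\K)\vee\tilde\V$ is a lattice isomorphism from subcategories containing $\V$ to subcategories containing $\tilde\V$. It preserves indices and centralizers.

\emph{(ii)} If $\D$ is an atom, then $\tilde\D$ is an atom with the same factor. It is symmetric, or central, exactly when $\D$ is. There is a base change $\bB\red\D\to\tilde\bB\red\tilde\D$.

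\emph{(iii)} Every composition series of $\bB$ gives one of $\tilde\bB$ with the same factors.
\end{lemma}

\begin{proof}
(i) Since $\V$ is incompressible, $F(\V)\cong\V$. By \eqref{join},
$$[\B:\V]=[F(\B):F(\B)\cap\tilde\V]\le[F(\B):F(\V)]\le[\B:\V].$$
So $F$ is an embedding. Regarding it as an inclusion, we also get $\B\cap\tilde\V=\V$. By modularity and \eqref{join}, $\K\mapsto\tilde\K$ is a lattice isomorphism preserving indices, whose inverse is intersection with $\B$. The centralizer of $\tilde\K$ contains $\tilde\V$ and meets $\B$ in $\K'$, so it corresponds to $\K'$.

(ii) By (i), $\tilde\D$ is an atom, and it is symmetric or central exactly when $\D$ is. Put $\E=\D\cap\D'$, so that $\tilde\E=\tilde\D\cap\tilde\D'$. By Lemma \ref{maxalg}, $A=A(\E)$ embeds in $\tilde A=A(\tilde\E)$. For $\K=\D$ and for $\K=\D'$, the functor
$$-\otimes_A\tilde A:(\K_A,\E_A)\to(\tilde\K_{\tilde A},\tilde\E_{\tilde A})$$
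is a base change, because $\tilde\K=\K\vee\tilde\E$ and $[\tilde\K:\tilde\E]=[\K:\E]$. For $\K=\D'$ it is the required base change of reductions. For $\K=\D$ it is an embedding, by (i). It sends $H_\D$ to $F_{\tilde A}(H(\D/\V))$, which is $H_{\tilde\D}$ by \eqref{second}.

(iii) Iterate (ii).
\end{proof}

\subsection{The factors}
We call a Hopf algebra \emph{simple} if it has exactly two Hopf subalgebras. For $\mathcal O(G)$ this says that $G$ is nontrivial and has no proper nontrivial quotient.

\begin{definition}
A braided tensor category $\Ss$ is \emph{quasisimple} if its M\"uger center $\Ss'$ is incompressible, contains every proper subcategory of $\Ss$, and does not contain $H(\Ss/\Ss')$.
\end{definition}

In this case $H(\Ss/\Ss')$ generates $\Ss$. So this Hopf algebra and the braided equivalence class of $\Ss$ determine each other, and we shall speak of the factor $\Ss$. Similarly we speak of the factor $G$ instead of $\mathcal O(G)$.

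\begin{proposition}\label{factors}
The factor of an atom $\D$ is a simple Hopf algebra. If $\D$ is symmetric or $H(\D/\V)\in\V$, it is a finite group scheme in an incompressible category. Otherwise it is a quasisimple category. If $\D$ is non-degenerate, then $H_\D$ is self-dual, so that $H_\D^\vee=H_\D$.
\end{proposition}

\begin{proof}
Put $H=H_\D$. Suppose first that $\D$ is symmetric, and let $\W=\D_A$ with $A=A(\D)$. By Lemma \ref{comm}, $H$ is commutative. So $\W^H$ is a symmetric tensor category, containing $\W$ as the trivial comodules. The functor $X\mapsto(F_AX,F_A\delta_X)$ is a base change $(\D,\V)\to(\W^H,\W)$. Indeed, the indices agree by \eqref{comod}, and generation is proved like the dominance of $T$ in Proposition \ref{hopf}. Hence there is no subcategory strictly between $\W$ and $\W^H$. A Hopf subalgebra $K\subseteq H$ gives a subcategory $\W^K$ with $[\W^K:\W]=\FPdim K$, so $K=\uno$ or $K=H$.

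Suppose next that $\D$ is non-degenerate, so $H=H(\D/\V)$. By Proposition \ref{hopf}, $H$ has exactly two quotient Hopf algebras and is self-dual. Hence it is simple. If $H\in\V$, it is commutative by Lemma \ref{comm}.

Finally let $H\notin\V$, and let $\Ss$ be the subcategory it generates. If $\K\subseteq\D$ is not contained in $\V$, then $\K\vee\V=\D$. So $H\cong H(\K/\K\cap\V)$ by \eqref{second}, and $\Ss\subseteq\K$. Thus every proper subcategory of $\Ss$ lies in $\Ss\cap\V$. Taking $\K=\Ss$, we get $\Ss\vee\V=\D$, so the M\"uger center of $\Ss$ is $\Ss\cap\D'=\Ss\cap\V$. We also get $H\cong H(\Ss/\Ss\cap\V)$. Hence $\Ss$ is quasisimple.
\end{proof}

\section{Jordan-H\"older theorem}

In the next three lemmas, $\D_1$ and $\D_2$ are distinct atoms of a pair $\bB=(\B,\V)$, and $\J=\D_1\vee\D_2$. By modularity, every subcategory strictly between $\V$ and $\J$ is an atom. Any two of these atoms intersect in $\V$ and generate $\J$.

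\begin{lemma}\label{three}
If $\J$ contains a third atom, then all atoms contained in $\J$ have the same factor.
\end{lemma}

\begin{proof}
Let $\K_1,\K_2,\K_3$ be distinct atoms in $\J$. By \eqref{second},
$$H(\K_1/\V)\cong H(\J/\K_3)\cong H(\K_2/\V).$$
This Hopf algebra lies in $\K_1\cap\K_2=\V$, so \eqref{inV} applies.
\end{proof}

\begin{lemma}\label{commuting}
Suppose that $\D_1$ and $\D_2$ centralize each other. Then $\bB\red\D_1$ has an atom $\bar\D_2$ which is a base change of $\D_2$ and satisfies
$$(\bB\red\D_1)\red\bar\D_2\cong\bB\red\J.$$
It has the same factor as $\D_2$ and is symmetric exactly when $\D_2$ is. It is central if and only if $\D_1'\subseteq\D_2'$.
\end{lemma}

\begin{proof}
Put $\E=\D_1\cap\D_1'$ and $A=A(\E)$. By modularity, $\J\cap\D_1'=\D_2\vee\E$. Let $\bar\D_2=(\J\cap\D_1')_A$. Since $\D_2\cap\E=\V$, the functor $F_A:(\D_2,\V)\to(\bar\D_2,\E_A)$ is a base change. By Lemma \ref{base}, $\bar\D_2$ is an atom with the same factor as $\D_2$, symmetric exactly when $\D_2$ is.

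By \eqref{deeq}, the centralizer of $\bar\D_2$ in $(\D_1')_A$ is $(\D_1'\cap\D_2')_A=\J'_A$. This gives the criterion for being central. It also shows that the M\"uger center of $\bar\D_2$ is $(\J\cap\J')_A$. By Lemma \ref{maxalg}, $B=A(\J\cap\J')$ contains $A$ and is the largest simple commutative algebra of $(\J\cap\J')_A$. The second reduction is therefore $(\J'_B,(\J\cap\J')_B)=\bB\red\J$.
\end{proof}

\begin{lemma}\label{noncommuting}
Suppose that $\D_1$ and $\D_2$ do not centralize each other.

\emph{(i)} The Hopf algebras $H(\D_i/\V)$ lie in $\V$, and $H_{\D_2}=H_{\D_1}^\vee$.

\emph{(ii)} If $\D_1$ is symmetric, then $\bB\red\J=(\J',\V)$ and there is a base change $\bB\red\J\to\bB\red\D_1$.

\emph{(iii)} If $\D_1$ is non-degenerate, then $\J\cap\D_1'$ is a third atom in $\J$.
\end{lemma}

\begin{proof}
(i) By minimality, $\D_1\cap\D_2'=\V=\D_2\cap\D_1'$. By Proposition \ref{hopf}(ii), $H(\D_1/\V)$ and $H(\D_2/\V)$ are dual to each other. Hence both lie in $\D_1\cap\D_2=\V$. Both are commutative by Lemma \ref{comm}, and so both are cocommutative. Now use \eqref{inV}.

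(ii) We have $\D_1\subseteq\J\cap\D_1'\ne\J$, so $\J\cap\D_1'=\D_1$. Hence $\J\cap\J'=\D_1\cap\D_2'=\V$, and $\bB\red\J=(\J',\V)$. By \eqref{split}, $\B=\J\vee\J'$. Modularity gives $\D_1'=\D_1\vee\J'$. Since $\D_1\cap\J'=\V$, the functor $F_A$ with $A=A(\D_1)$ restricts to the required base change.

(iii) By \eqref{split} and modularity, $\J=\D_1\vee(\J\cap\D_1')$, so $\J\cap\D_1'\neq\V$. This subcategory contains neither $\D_1$ nor $\D_2$.
\end{proof}

\begin{theorem}[Jordan-H\"older theorem for finite braided tensor categories]\label{main}
Let $\B$ be a finite braided tensor category over an algebraically closed field. Then all composition series of $\B$ have the same factors, with the same multiplicities. The same holds for every pair $\bB=(\B,\V)$.
\end{theorem}

\begin{proof}
We use induction on the integer part of the index. If the index is less than $2$, then $\B=\V$ and there is nothing to prove. For pairs covered by the inductive hypothesis, write $\cf$ for the sum of the factors. By Lemma \ref{base}(iii), it is invariant under base change.

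Let $\D_1\ne\D_2$ be atoms of $\bB$, and put
$$\Sigma_i=\mu(\D_i)+\cf(\bB\red\D_i).$$
We must show that $\Sigma_1=\Sigma_2$. Let $\J=\D_1\vee\D_2$.

\medbreak\emph{Case 1: $\D_1$ and $\D_2$ centralize each other.} By Lemma \ref{commuting},
\begin{align*}
\Sigma_1&=\mu(\D_1)+\mu(\bar\D_2)+\cf(\bB\red\J),\\
\Sigma_2&=\mu(\D_2)+\mu(\bar\D_1)+\cf(\bB\red\J).
\end{align*}
We are done if $\mu(\bar\D_i)=\mu(\D_i)$ for both $i$. So assume that $\mu(\bar\D_2)\neq\mu(\D_2)$. By the same lemma, $\D_2$ is symmetric and $\D_1'\subseteq\D_2'\ne\B$.

Then $\D_2\subseteq\D_1''=\D_1\vee\B'$. By modularity, $\J=\D_1\vee\K$ with $\K=\J\cap\B'$. Since $\K\not\subseteq\D_1$ and $\D_2\not\subseteq\K$, the subcategory $\K$ is a third atom. It is central and $\J=\D_i\vee\K$, so $\D_1'=\J'=\D_2'$. It follows that both $\D_i$ are symmetric and not central, and that both $\bar\D_i$ are central. By Lemma \ref{three} they all have the same factor $H$. Hence
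$$\Sigma_1=2H+H^\vee+\cf(\bB\red\J)=\Sigma_2.$$

\medbreak\emph{Case 2: $\D_1$ and $\D_2$ do not centralize each other.} We can write $\Sigma_i=\nu_i+\cf(\bB\red\J)$, as follows. If $\D_i$ is symmetric, this holds with $\nu_i=H_{\D_i}+H_{\D_i}^\vee$, by Lemma \ref{noncommuting}(ii). If $\D_i$ is non-degenerate, then $\K_i=\J\cap\D_i'$ is an atom centralizing $\D_i$, by Lemma \ref{noncommuting}(iii). Lemma \ref{commuting}, applied to $\D_i$ and $\K_i$, then gives the formula with $\nu_i=\mu(\D_i)+\mu(\bar\K_i)$.

If both $\D_i$ are symmetric, then $\nu_1=\nu_2$ by Lemma \ref{noncommuting}(i). Otherwise $\J$ contains a third atom. By Lemma \ref{three} all its atoms have the same factor $H$, and $H^\vee=H$ by Lemma \ref{noncommuting}(i). So $\nu_i=n_iH$ for some integers $n_i$. Now \eqref{product} forces $n_1=n_2$.
\end{proof}

\section{Composition factors and length}\label{applications}

We write $\cf(\B,\V)$ for the sum of the factors of any composition series of $(\B,\V)$, and $\cf(\B)=\cf(\B,\vect)$. Its terms are the \emph{composition factors} of $\B$, and their number is the \emph{length} of $\B$. For any finite tensor category $\C$ we put
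$$\cf_{\Z}(\C)=\cf(\Z(\C)).$$
Morita equivalent categories, that is, categories related by an invertible bimodule category, have braided equivalent centers. So $\cf_\Z(\C)$ is a Morita invariant. The dimensions of its terms multiply to $(\FPdim\C)^2$.

\subsection{Subcategories, products and group extensions}
The factors can be computed from any subcategory, minimal or not. Part (ii) below lifts the dimension formula \eqref{cent}.

\begin{theorem}\label{additive}
Let $(\B,\V)$ be a pair and let $\V\subseteq\J\subseteq\B$. Then, with all factors taken over $\V$:

\emph{(i)} $\cf(\J)$ is a sublist of $\cf(\B)$;

\emph{(ii)} $\cf(\B)-\cf(\J')=\bigl(\cf(\J)-\cf(\J\cap\B')\bigr)^\vee$.
\end{theorem}

\begin{proof}
We use induction on the index. The case $\J=\V$ is clear. Otherwise let $\D\subseteq\J$ be an atom with factor $H$. Put $\E=\D\cap\D'$, $A=A(\E)$, and
$$\B_1=\D'_A,\qquad\J_1=(\J\cap\D')_A,\qquad\V_1=\E_A.$$
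Then $(\B_1,\V_1)$ and $(\J_1,\V_1)$ are the reductions of $(\B,\V)$ and $(\J,\V)$ by $\D$. The contribution of $\D$ in $\J$ is a sublist of its contribution in $\B$. This gives (i).

For (ii), we choose $\D$ so that both sides change by the same amount on passing to $(\B_1,\J_1,\V_1)$.

If $\J\cap\B'\ne\V$, take $\D$ inside it. Then $\D$ is a central atom of each of the four categories in (ii). By \eqref{deeq} it reduces them to $\B_1$, $\J_1'$, $\J_1$ and $\J_1\cap\B_1'$. Each loses $H$, so neither side changes.

If $\J\cap\B'=\V\ne\J\cap\J'$, take $\D\subseteq\J\cap\J'$. Then $\cf(\B)$ loses $H+H^\vee$. Since $\J_1=\J_A$ and $\J_1'=\J'_A$, both $\cf(\J)$ and $\cf(\J')$ lose $H$. Also $\J\cap\D''=\J\cap(\D\vee\B')=\D$, so $\J_1\cap\B_1'=\V_1$. Both sides lose $H^\vee$.

If $\J\cap\J'=\V$, take any $\D$. It is central neither in $\J$ nor in $\B$. So $\cf(\B)$ and $\cf(\J)$ both lose $\mu(\D)$, and $\mu(\D)^\vee=\mu(\D)$ by Proposition \ref{factors}. The centralizer of $\J\cap\D'$ in $\B$ contains $\J'$. It meets $\J$ in $\D$, by \eqref{cent} applied in $\J$. As $\B=\J\vee\J'$, this centralizer is $\D\vee\J'$. Hence $\J_1'=(\E\vee\J')_A$ and $\J_1\cap\J_1'=\V_1$. Thus $(\J_1',\V_1)$ is a base change of $(\J',\V)$, and $\J_1\cap\B_1'=\V_1$. Both sides lose $\mu(\D)$.
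\end{proof}

\begin{corollary}\label{ext}
\emph{(i)} For all tensor categories $\C,\D$, we have $\cf_\Z(\C\boxtimes\D)=\cf_\Z(\C)+\cf_\Z(\D)$.

\emph{(ii)} Let $G$ be a finite group scheme over $k$ with composition factors $G_1,\dots,G_n$. If $\B'=\vect$ and $\E\cong\Rep G$ is a Tannakian subcategory of $\B$, then $\cf(\B)=\sum_i(G_i+G_i^\vee)+\cf(\E'_G)$.

\emph{(iii)} If moreover $\operatorname{char}k=0$ and $\C$ is a $G$-extension or a $G$-equivariantization of any fusion category $\D$, then $\cf_\Z(\C)=2\sum_iG_i+\cf_\Z(\D)$.
\end{corollary}

\begin{proof}
When $\B'=\vect$, Theorem \ref{additive} reads $\cf(\B)=\cf(\J)^\vee+\cf(\J')$. Taking $\J=\B$ shows that $\cf(\B)^\vee=\cf(\B)$. Then (i) follows by taking $\J=\Z(\C)$ in $\Z(\C)\boxtimes\Z(\D)$.

For (ii), reduce $\E$ and $\E'$ along a composition series of $G$. All the steps are central, so $\cf(\E)=\sum G_i$ and $\cf(\E')=\sum G_i+\cf(\E'_G)$. Now take $\J=\E$.

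In (iii), $\C$ is Morita equivalent to a $G$-extension of $\D$; see \cite[Section 5.1]{N1}. By \cite[Theorem 1.3]{ENO}, $\Z(\C)$ contains $\E\cong\Rep G$ with $\E'_G\cong\Z(\D)$.
\end{proof}

\subsection{Tannakian series}
If only the steps of \cite{N1} are allowed, a series may stop before reaching $\vect$. The place where it stops is then an invariant as well.

\begin{theorem}\label{tannakian}
Let $\B$ be a braided tensor category. Consider sequences $\B_0,\dots,\B_n=\B$ with $\B_{i-1}\cong(\E_i')_{G_i}$, where $\E_i\cong\Rep G_i$ is a Tannakian subcategory of $\B_i$, each $G_i$ is a simple finite group scheme over $k$, and $\B_0$ has no nontrivial Tannakian subcategory. Then $n$, the braided equivalence class of $\B_0$, and the list $G_1,\dots,G_n$, up to order and replacements $G_i\mapsto G_i^\vee$, depend only on $\B$.
\end{theorem}

\begin{proof}
Such sequences exist, since a nontrivial finite group scheme has a simple quotient. We use induction on the dimension. By Lemma \ref{base}(i), a base change between pairs with base $\vect$ is an equivalence.

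Let $\D_1\ne\D_2$ be Tannakian atoms of $\B$ and put $\J=\D_1\vee\D_2$. If they centralize each other, Lemma \ref{commuting} shows that $\bar\D_i\cong\D_i$ is Tannakian, and that the two orders of reduction give equivalent categories. If they do not, Lemma \ref{noncommuting} shows that both reductions are equivalent to $\J'$, and that the two group schemes are Cartier dual. In either case the inductive hypothesis applies.
\end{proof}

Cartier duality cannot be omitted. In characteristic $p$, the center of $\Rep\mathbb Z_p$ reduces to $\vect$ in one step by $\Rep\mathbb Z_p$, and also by $\Rep\mu_p$.

\subsection{Characteristic zero}
Here we assume $\operatorname{char}k=0$. By Kostant's theorem, a finite group scheme in $\svect$ is the semidirect product of a finite group and a purely odd vector space. So the group scheme factors are finite simple groups and the odd line $\mathbb G_a^{0|1}$, whose function algebra is the exterior algebra on one generator. The other factors have an equally plain description.

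\begin{proposition}\label{zero}
A non-degenerate atom $\D$ satisfies $H(\D/\V)\in\V$ if and only if it is a pointed fusion category. Consequently, a braided tensor category is quasisimple if and only if it is neither symmetric nor a pointed fusion category, and its only proper subcategories are $\vect$ and possibly one copy of $\svect$ in its M\"uger center.
\end{proposition}

\begin{proof}
If $\D$ is a pointed fusion category, then $L_\D$ is a sum of copies of $\uno$, and so is its quotient $H=H(\D/\V)$.

Conversely let $H\in\V$. By Proposition \ref{factors}, $H$ is simple, commutative and self-dual. So it is $k\mathbb Z_p$ for a prime $p$, or $\mathcal O(\mathbb G_a^{0|1})$. Let $S$ be its antipode. The form $\sigma=\omega(\id\otimes S)$ on $H$ is non-degenerate, and \eqref{omega} says that $c_{Y,X}c_{X,Y}=(\id\otimes\sigma)\delta_{X,Y}$. The braiding intertwines the double braidings, so \eqref{swap} gives $\sigma c_{H,H}=\sigma$. Thus $\sigma$ is skew-symmetric on the odd part of $H$, which must have even dimension. This excludes the odd line.

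So $H=k\mathbb Z_p$, and the coaction is a $\mathbb Z_p$-grading of $\D$ with neutral component $\V$. Hence $\uno$ is projective, $\D$ is semisimple, and $X\otimes X^*\in\V$ for every simple $X$. If $X$ were not invertible, the odd simple object $f$ of $\V\cong\svect$ would satisfy $f\otimes X\cong X$. This is impossible when $f$ centralizes $X$ \cite[Proposition 2.6]{ENO}.

The second assertion follows by applying the first to the pair $(\Ss,\Ss')$.
\end{proof}

\begin{corollary}
A fusion category $\C$ is weakly group-theoretical if and only if all terms of $\cf_\Z(\C)$ are finite groups. In that case they are the composition factors of \cite{N1}, each taken twice.
\end{corollary}

\begin{proof}
If $\C$ is weakly group-theoretical, use Example \ref{natale} and Theorem \ref{main}.

For the converse, recall that weakly group-theoretical categories are closed under group extensions, equivariantizations and dominant images \cite[Proposition 4.1]{ENO}. Since $\Z(\C)\to\C$ is dominant, it suffices to show that a braided fusion category $\B$ is weakly group-theoretical whenever $\cf(\B,\V)$ consists of groups. This is clear if $\B=\V$. Otherwise let $\D$ be an atom and $A=A(\D\cap\D')$. By induction on the index, $\D'_A$ is weakly group-theoretical.

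A braided fusion category is a group extension of the centralizer of any pointed subcategory, the grading being given by the double braiding. If $\D$ is non-degenerate, it is pointed by Proposition \ref{zero}, and we are done. If $\D$ is symmetric, then $A$ is the regular algebra of its maximal Tannakian subcategory $\E$, and $\D_A$ is pointed. So $\E'_A$ is a group extension of $\D'_A$. Finally, $\B$ is an equivariantization of a group extension of $\E'_A$ \cite[Section 4.4]{DGNO}.
\end{proof}

\begin{example}
Let $\C$ be the representation category of Sweedler's four-dimensional Hopf algebra. It is symmetric. Reducing first by $\svect$ and then by $\C$ gives $\cf(\C)=\mathbb Z_2+\mathbb G_a^{0|1}$. Since $\C$ is its own centralizer in $\Z(\C)$, Theorem \ref{additive} gives $\cf_\Z(\C)=2\,\mathbb Z_2+2\,\mathbb G_a^{0|1}$.
\end{example}

\subsection{Why the factors are braided}
Let $k=\mathbb C$. Call a nontrivial fusion category \emph{irreducible} if it is Morita equivalent neither to a Deligne product of two nontrivial fusion categories, nor to an extension or equivariantization by a nontrivial group. Irreducible fusion categories are the obvious candidates for composition factors, but no Jordan-H\"older theorem holds for them.

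\begin{proposition}\label{nogo}
There are irreducible fusion categories $\Ss,\T_1,\T_2$ such that $\Ss^{\boxtimes4}$ is Morita equivalent to $\T_1\boxtimes\T_2$.
\end{proposition}

\begin{proof}
Let $\Ss$ be the modular category attached to the Lie algebra of type $G_2$ at level $3$. Its simple objects have dimensions $1,a,a,a,a+1,a+2$, where $a=(3+\sqrt{21})/2$. It has no nontrivial symmetric subcategory, since those have integral dimensions. So every subcategory has trivial M\"uger center and is a Deligne factor. As $a^2>a+2$, the only subcategories are $\vect$ and $\Ss$.

Consider a Deligne product of copies of $\Ss$ and of its reverse $\Ss^{\mathrm{rev}}$. The coends of these categories do not lie in $\vect$. By Lemma \ref{noncommuting}(i), an atom other than the given copies would centralize all of them, which is impossible. By modularity, every subcategory is therefore a product of some of the copies.

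The conformal embedding $(G_2)_3\subset(E_6)_1$ shows that $\Ss$ is Witt equivalent to a pointed category of dimension $3$, whose Witt class has order $4$ \cite[Sections 5.3, 6.2]{DMNO}. Hence $\Ss^{\boxtimes j}$ is the center of a fusion category if and only if $4$ divides $j$, and the same holds for $\Ss^{\mathrm{rev}}$. Choose $\T_1,\T_2$ with
$$\Z(\T_1)\cong\Ss^{\boxtimes4},\qquad\Z(\T_2)\cong(\Ss^{\mathrm{rev}})^{\boxtimes4}.$$
Since $\Z(\Ss)\cong\Ss\boxtimes\Ss^{\mathrm{rev}}$, the categories $\Ss^{\boxtimes4}$ and $\T_1\boxtimes\T_2$ have equivalent centers. So they are Morita equivalent \cite[Theorem 3.1]{ENO}.

None of $\Z(\Ss),\Z(\T_1),\Z(\T_2)$ has a nontrivial Tannakian subcategory, or a proper nontrivial subcategory which is a center. Hence $\Ss,\T_1,\T_2$ are irreducible, by \cite[Theorem 1.3]{ENO}.
\end{proof}

The braided factors refine both decompositions. We have $\cf_\Z(\Ss)=\Ss+\Ss^{\mathrm{rev}}$, $\cf_\Z(\T_1)=4\,\Ss$ and $\cf_\Z(\T_2)=4\,\Ss^{\mathrm{rev}}$. Since the Witt class of $\Ss$ has order $4$, $\Ss$ is not equivalent to $\Ss^{\mathrm{rev}}$. So the doubling of multiplicities seen in the weakly group-theoretical case does not persist in general.

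\begin{thebibliography}{DMNO}

\bibitem[BEO]{BEO} D. Benson, P. Etingof, V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. \textbf{172} (2023).

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof, V. Ostrik, \emph{Incompressible tensor categories}, Adv. Math. \textbf{457} (2024).

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem[DNO]{DNO} A. Davydov, D. Nikshych, V. Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. \textbf{19} (2013), 237--269.

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

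\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010), 1--119.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.

\bibitem[GN]{GN} J. Green, D. Nikshych, \emph{The Tannakian radical and the mantle of a braided fusion category}, arXiv:2412.16722.

\bibitem[Ly]{Ly} V. Lyubashenko, \emph{Modular transformations for tensor categories}, J. Pure Appl. Algebra \textbf{98} (1995), 279--327.

\bibitem[Ma]{Ma} S. Majid, \emph{Braided groups}, J. Pure Appl. Algebra \textbf{86} (1993), 187--221.

\bibitem[Mo]{Mo} M. Mombelli, \emph{Relative adjoint algebras}, arXiv:2212.07390.

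\bibitem[Mu]{Mu} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. \textbf{87} (2003), 291--308.

\bibitem[N1]{N1} S. Natale, \emph{A Jordan-H\"older theorem for weakly group-theoretical fusion categories}, arXiv:1506.00250.

\bibitem[N2]{N2} S. Natale, \emph{On the notion of exact sequence: from Hopf algebras to tensor categories}, arXiv:2003.12420.

\bibitem[OAI]{OAI} OpenAI, \emph{Fiber functors for finite symmetric tensor categories in positive characteristic}, preprint, September 2026, github.com/openai/math.

\bibitem[Sh]{Sh} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. \textbf{355} (2019); arXiv:1602.06534.

\bibitem[SY1]{SY1} K. Shimizu, H. Yadav, \emph{Transparent subalgebras and local module categories}, arXiv:2608.19153.

\bibitem[SY2]{SY2} K. Shimizu, H. Yadav, \emph{A Galois connection between subalgebras and tensor subcategories}, arXiv:2609.04073.

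\end{thebibliography}

\end{document}
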